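\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\bar{x}}
\newcommand{\pd}{p^\dagger}

\title{Trust and the Timing of Oversight:\\ An Elementary Equilibrium Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who cannot commit pays to inspect an agent whose hidden effort sustains quality. Achim and Knoepfle (2025) sort the Markov perfect equilibria of this game into three classes. We give an elementary proof of their characterization. It shows that a break in oversight can end at only one reputation, and it needs no quasi-variational inequalities, smooth pasting, or closed-form solutions of Bellman equations. The classification holds for all parameters. The accompanying claims about existence and the order of the cutoffs are false on an interval of inspection costs, and one strict inequality fails at one further cost. We prove these claims everywhere else and show that a one-off inspection lottery restores existence.
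\end{abstract}

\noindent Keywords: Inspections, Reputation, Timing games\\
\noindent JEL: C73, D83

\section{Introduction}

Donors audit the governments they fund, and manufacturers send inspectors to their suppliers. When such checks are costly and cannot be promised in advance, they take place only if the overseer is unsure enough to want them. Her doubts depend on how hard she thinks the other party has worked, and he works only if he expects a check. Which patterns of effort and oversight are consistent with both sides' incentives?

\citet{AK}, henceforth AK, answer this question in a continuous-time reputation game. Their Theorem~1 lists three kinds of equilibrium. In the first, the agent never works. In the other two, a passed inspection is followed by a break and then by random oversight, while a failed inspection leads either to a breakdown or to a period of recovery. AK obtain a quasi-variational inequality from the theory of impulse control, impose value matching and smooth pasting, solve the resulting equations class by class, and complete the argument with seven auxiliary lemmas. We derive the characterization by looking directly at the dates on which the next inspection can occur.

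\paragraph{Results.} The proof of Theorem~\ref{thm:main} rests on one observation about breaks in oversight. During a break the agent's incentives grow exponentially, so his effort is at a corner: zero while reputation falls and one while it rises. The principal is willing to end the break only where this corner meets a tent-shaped function of reputation, and this happens just once in each direction. Hence the possible inspection dates form an interval. On that interval, the two indifference conditions determine effort and the inspection rate. Existence follows from the intermediate value theorem in one variable.

The argument also shows that AK's statement needs a correction. For an interval of inspection costs, none of their profiles is an equilibrium with the cutoffs ordered as they claim, and there may be no robust equilibrium at all. At one further cost, a strict inequality between cutoffs becomes an equality. Theorem~\ref{thm:main} gives the classification for all parameters and the remaining claims outside these cases. Theorem~\ref{thm:sharp} shows that the exceptions cannot be removed. It is not used in the proof of Theorem~\ref{thm:main}.

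Section~\ref{sec:model} describes the game, Section~\ref{sec:eq} presents the characterization, and Section~\ref{sec:limits} treats the exceptions. Section~\ref{sec:end} concludes. All proofs are in the Appendix, and none relies on a result of AK.

\paragraph{Literature.} The model, the three classes, the critical effort $\bar\eta$, and the formula for the inspection rate are due to AK. So is the observation that growing incentives force corner effort during the initial break. We extend it to every break and use it in place of their value-function analysis, which draws on \citet{Davis}. We know of no other proof of their theorem.

The remaining tools are familiar. Effort incentives are described by the value of quality of \citet{BM}. \citet{VMS} and \citet{BK} work with the distribution of the next inspection date when the principal can commit. Rewriting a stopping payoff as a running payoff is standard \citep{PS}. \citet{Barilla} uses such a rewriting, together with a deterministic stopping problem, for a single decision maker who learns about a changing state. Ruling out gaps in the support of a stopping time is the usual method for wars of attrition \citep{HWW}.

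\section{Model}\label{sec:model}

\paragraph{Players, actions, and payoffs.} Quality $\theta_t\in\{0,1\}$ starts at $1$ and is redrawn at Poisson rate $\lambda$. A new draw equals $1$ with probability equal to the agent's current hidden effort, which lies in $[0,1]$ and has flow cost $c$ per unit. The principal decides at each moment whether to approve. Approval yields the flow $u$ to the agent and the unobserved flow $\theta_tH-(1-\theta_t)L$ to the principal. She learns quality only through public inspections, which cost $k$ each. Both players discount at rate $r$. All parameters are positive, and we need no other restriction on them.

The agent's \emph{reputation} $p$ is the public probability of high quality. Approval conveys no information, so the principal approves when $p>\pd:=L/(H+L)$. Her expected flow payoff is
\[
f(p)=(H+L)(p-\pd)^+ .
\]

\paragraph{Reputation dynamics.} An inspection resets reputation to $0$ or $1$. Between inspections, on and off the equilibrium path, reputation follows
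\begin{equation}\label{eq:ode}
\dot p_t=\lambda(\eta(p_t)-p_t),
\end{equation}
where $\eta\colon[0,1]\to[0,1]$ is the believed effort strategy. As in AK, $\eta$ must be \emph{admissible}: it is Lipschitz between finitely many cutoffs, right-continuous where $\eta(p)>p$, and left-continuous where $\eta(p)<p$. Reputation stays put where $\eta(p)=p$. Each starting point then generates a unique monotone \emph{path} $(p_t)_{t\ge0}$, and $t\mapsto\eta(p_t)$ is right-continuous. A reputation is \emph{reachable} if it lies on the path from $0$ or the path from $1$.

\paragraph{Inspection strategies.} A Markov inspection strategy assigns to each $p$ the law $\Prob_p$ of the delay $T\in[0,\infty]$ until the next inspection. Whenever $\Prob_p(T\ge t)>0$, the law of $T-t$ given $T\ge t$ is $\Prob_{p_t}$. The inspection at $p$ is \emph{immediate} if $\Prob_p(T=0)=1$, and there is a \emph{lottery} at $p$ if $0<\Prob_p(T=0)<1$. AK's strategies specify a hazard rate in $[0,\infty]$ at each reputation and therefore have no lotteries. We exclude lotteries as well, except in Proposition~\ref{prop:lottery}.

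\paragraph{Equilibrium concept.} In a Markov perfect equilibrium, believed effort is correct and both players are sequentially rational at every reputation. Two profiles are \emph{outcome equivalent} if they induce the same distribution of play from the start of the game, up to effort on a null set of times.

\section{Equilibrium analysis}\label{sec:eq}

\subsection{The agent's problem: the value of quality}

Let $U_\theta$ be the agent's value just after an inspection reveals $\theta$, and let $S=U_1-U_0$. Current quality matters to him only if it survives until the next inspection. Its value is therefore
\[
D(p)=S\,\E_p\big[e^{-(r+\lambda)T}\big].
\]

\begin{proposition}\label{prop:agent}
Suppose that $T>0$ almost surely from reputations $0$ and $1$.
\begin{enumerate}[(a)]
\item The marginal return to effort at $p$ is $\lambda D(p)-c$, so the agent's optimality condition is
\begin{equation}\label{eq:A}
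\eta(p)=1\ \text{ if } D(p)>c/\lambda,\qquad \eta(p)=0\ \text{ if } D(p)<c/\lambda .
\end{equation}
If an effort plan obeys this rule during the inspection cycles that start at $0$ and $1$, with $S$ computed from its own payoffs, then those payoffs are $U_0$ and $U_1$.
\item If $D(p_t)=c/\lambda$ and $\Prob_p(T\ge t)>0$ on an open interval of times, then $S>c/\lambda$, and on that interval $T$ has the constant hazard rate $\sigma^*$ given by
\begin{equation}\label{eq:sigma}
\frac{\sigma^*}{r+\lambda+\sigma^*}\,S=\frac c\lambda .
\end{equation}
\end{enumerate}
\end{proposition}

As in AK, equilibrium requires \eqref{eq:A} at every reputation that is not inspected immediately. An equilibrium is \emph{robust} if \eqref{eq:A} also holds at every reachable reputation.\footnote{AK's set of reachable reputations may also contain the limits of the two paths. Our classification uses \eqref{eq:A} only on the paths, and the equilibria we construct satisfy it on the larger set.}

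\subsection{The principal's problem: the gain from waiting}

Take candidate values $V_0,V_1$ for the principal at reputations $0,1$. Write $\Delta=V_1-V_0$, and let $\Phi(p)=V_0+p\Delta-k$ be the payoff from inspecting at $p$. Differentiating $e^{-rt}\Phi(p_t)$ along \eqref{eq:ode} shows that inspecting after a delay $\tau\in[0,\infty]$ yields
\begin{equation}\label{eq:J}
\int_0^\tau e^{-rt}f(p_t)\de t+e^{-r\tau}\Phi(p_\tau)=\Phi(p)+J_p(\tau),
\qquad J_p(\tau):=\int_0^\tau e^{-rt}h(p_t)\de t,
\end{equation}
where $h(p)=f(p)-r\Phi(p)+\lambda\Delta(\eta(p)-p)$ is the flow gain from waiting. The function $J_p$ is continuous on $[0,\infty]$.

\begin{proposition}\label{prop:principal}
The pair $(V_0,V_1)$ gives the principal's values against $\eta$ if and only if $\max J_0=\max J_1=k$. In that case, her strategy is sequentially rational if and only if, from every $p$, the support of $T$ consists of maximizers of $J_p$.
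\end{proposition}

When $\Delta>0$, we can write
\begin{equation}\label{eq:tent}
h=\lambda\Delta\,(\eta-\bar\eta),\qquad \bar\eta(p):=p+\frac{r\Phi(p)-f(p)}{\lambda\Delta}.
\end{equation}
Waiting pays when effort exceeds the critical level $\bar\eta$. This function is concave, affine on each side of $\pd$, and strictly increasing on $[0,\pd]$.

\paragraph{The zero-effort benchmark.} Against $\eta\equiv0$, never inspecting yields
\[
N(p)=\int_0^\infty e^{-rt}f(pe^{-\lambda t})\de t,
\]
which is convex and vanishes on $[0,\pd]$. The principal's value is then $0$ at $p=0$. Call her value at $p=1$ $w$, so that $w\ge N(1)>0$, and put
\[
\Phi^0(p)=pw-k,\qquad k_2=\max_{p\in[0,1]}\{pN(1)-N(p)\}.
\]

\begin{proposition}\label{prop:bench}
We have $w=N(1)$ if and only if $k\ge k_2$, and then never inspecting is optimal against zero effort at every reputation. There is $k_1\in(0,k_2)$ such that $\Phi^0(\pd)$ has the sign of $k_1-k$.
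\end{proposition}

For $k<k_2$, the principal inspects a shirking agent when his reputation has fallen from $1$ to a unique threshold $y$ (Lemma~\ref{lem:end} in the Appendix). Define
\[
\bar u=\frac{rc}{\lambda}\cdot\frac{1-y^{1+r/\lambda}}{1-y^{r/\lambda}} .
\]
This is the largest $u$ for which he is willing to shirk against that policy.

\subsection{Equilibrium characterization}

The following profiles are those of AK. Their cutoffs satisfy $0<\xl\le\xh<1$ and $\pd<\xh$. In (ii) and (iii), we also have $\xl\le\pd\le x^*<\xh$ and $\sigma^*\in(0,\infty)$, and we write $\ell(p)=x^*(\xh-p)/(\xh-x^*)$.
\begin{enumerate}[(i)]
\item \emph{No effort.} Effort is zero everywhere. The principal either never inspects, or inspects immediately on $[\xl,\xh]$ and nowhere else.
\item \emph{Breakdown.} Effort is $\ell$ on $[x^*,\xh]$ and zero elsewhere. Inspections are immediate on $[\xl,x^*)$, arrive at rate $\sigma^*$ on $[x^*,\xh]$, and do not occur elsewhere.
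\item \emph{Recovery.} With $x_0=1+\xh-\xh/x^*\ge\xl$, effort is one on $[0,x_0)$, $\ell$ on $[x_0,\xh]$, and zero on $(\xh,1]$. Inspections are immediate on $[\xl,x_0]$, arrive at rate $\sigma^*$ on $(x_0,\xh]$, and do not occur elsewhere.
\end{enumerate}

\begin{theorem}[Equilibrium characterization]\label{thm:main}\leavevmode
\begin{enumerate}[(a)]
\item Every robust equilibrium is outcome equivalent to a robust equilibrium of the form (i), (ii), or (iii).
\item One of these profiles is a robust equilibrium, unless $k_1<k<k_2$ and $u>\bar u$.
\item If $k\notin[k_1,k_2]$, the cutoffs in (a) and (b) can be chosen so that
\begin{equation}\label{eq:order}
0<\xl<\pd<x^*<\xh<1,
\end{equation}
except that a recovery equilibrium in (a) may have $\xl=\pd$.
\end{enumerate}
\end{theorem}

AK assert existence, the classification, and the order \eqref{eq:order} without exceptions. Section~\ref{sec:limits} shows that their assertion is false for every $k\in[k_1,k_2)$, and that $\xl=\pd$ occurs in a recovery equilibrium at exactly one cost $k_0$. At all other costs, Theorem~\ref{thm:main} gives their result.\footnote{At the endpoint $k=k_2$, never inspecting is an equilibrium, with arbitrary cutoffs. Profile (i) may then also be an equilibrium with $\xl=\xh$. Since $\xl$ is off path in (i), its outcome is also that of a profile satisfying \eqref{eq:order}.}

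\subsection{Proof outline}

We follow the paths from $0$ and from $1$ and ask where a break in oversight can end.

\paragraph{Blind distrust.} If reputation leaves $0$, effort is positive along the whole path, so $D\ge c/\lambda$. Because $D$ grows during a break, effort in any break is one. The break can end only where $\bar\eta$ rises to one, which defines $\xl$. Just above $\xl$ the two players cannot both be indifferent, so the inspection at $\xl$ is certain.

\paragraph{Blind trust.} On the path from $1$, effort is below one, so $D\le c/\lambda$ and effort in any break is zero. The break can end only where $\bar\eta$ is zero, which defines $\xh$. Reputation does not return to $\xh$ before an inspection, so no second break can end in an inspection.

\paragraph{Inspection region.} If the inspection at $\xh$ is not certain, the inspection dates fill an interval. The principal's indifference gives $\eta=\bar\eta$, and the agent's indifference gives the rate $\sigma^*$. Off-path optimality is read from the sign of $\eta-\bar\eta$. Finally, if a certain inspection at $\xh$ would make the agent want to work, some finite rate leaves him indifferent, which gives existence.

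\section{The limits of the characterization}\label{sec:limits}

The order \eqref{eq:order} requires an inspection at $\pd$ to be profitable. A costly inspection can be worthwhile at higher reputations even when this fails.\footnote{In their proof for class (i), AK pass from $rk<(r+\lambda)pV(1)$ to $\Phi(p)>\lambda k/(r+\lambda)$. The inequality gives only $\Phi(p)>-\lambda k/(r+\lambda)$.}

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}[(a)]
\item If $k_1\le k<k_2$, no profile (i)--(iii) satisfying \eqref{eq:order} is an equilibrium. If $k_1<k<k_2$ and $u>\bar u$, there is no robust equilibrium.
\item There is $k_0>0$ such that a robust recovery equilibrium requires $k\le k_0$, and exists for every such $k$ when $u$ is large. It has $\xl=\pd$ if and only if $k=k_0$.
\end{enumerate}
\end{theorem}

For an example, let $r=\lambda=H=L=1$ and $k=25/193$. Then $\pd=1/2$, and $N(p)=(p-\frac12)^2/p$ above $\pd$. For the pair $(V_0,V_1)=(0,49/193)$ and zero effort, $h(p)=\frac{288}{193}(p-\frac7{12})$ above $\pd$. Waiting from $1$ to $7/12$ gains $\int_{7/12}^1h(p)\de p=k$, and $\Phi(7/12)=43/2316>1/84=N(7/12)$. By Lemma~\ref{lem:verify}, $w=49/193$. Since $w>N(1)=1/4$ and $w/2<k$, we have $k_1<k<k_2$. Here $\bar u=19c/12$, while AK's standing assumption reads $u>2c$. Under that assumption, the example has no robust equilibrium.

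Existence fails because reputation keeps falling during random oversight, until inspections no longer pay. Just before that point, no finite rate gives the agent a reason to work, while a certain inspection gives him too strong a reason. A lottery supplies the intermediate incentive.

\begin{proposition}\label{prop:lottery}
If lotteries are allowed, a robust equilibrium exists for all parameters, and Theorem~\ref{thm:main}(a) remains true for $k\notin(k_1,k_2]\cup\{k_0\}$.
\end{proposition}

\section{Conclusion}\label{sec:end}

The three classes of equilibria follow from two facts: effort is at a corner during every break, and the principal's critical effort is a tent. These facts also locate the costs at which the characterization needs amending. At those intermediate costs, random oversight can end with a last lottery, after which the principal stops inspecting and lets trust run out.

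\appendix
\section{Proofs}

Throughout, $b=c/\lambda$.

\subsection{Proof of Proposition~\ref{prop:agent}}

(a) Start from reputation $p$ and quality $\theta$, and let $(a_t)$ be any effort process. The delay $T$ is independent of effort and quality, and
\[
\E[\theta_t]=\theta e^{-\lambda t}+\int_0^t\lambda e^{-\lambda(t-s)}\E[a_s]\de s .
\]
The next inspection leaves the agent with $U_0+S\theta_T$. By Fubini's theorem and the Markov property of $T$, his payoff is
\[
C(p)+\theta D(p)+\int_0^\infty e^{-rt}\,\Prob_p(T\ge t)\,(\lambda D(p_t)-c)\,\E[a_t]\de t,
\]
where $C(p)$ depends on neither effort nor $\theta$. This gives \eqref{eq:A}. The map from continuation values to the best payoffs at $0$ and $1$ is a contraction with modulus $\max_\theta\E_\theta[e^{-rT}]<1$, and $(U_0,U_1)$ is its fixed point. The payoffs of a plan as in the statement are also a fixed point, so they equal $(U_0,U_1)$.

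(b) Let $F$ be the law of $T$ and $G(t)=\Prob_p(T\ge t)$. On the interval,
\[
b\,e^{-(r+\lambda)t}G(t)=S\int_{[t,\infty)}e^{-(r+\lambda)s}\de F(s).
\]
Taking differentials gives $(S-b)\de F=(r+\lambda)b\,G\de t$, which proves both claims. \qed

\subsection{Proof of Proposition~\ref{prop:principal}}

By dynamic programming and \eqref{eq:J}, the true value at $p$ is $\Phi(p)+\max J_p$. Since $\Phi(\theta)=V_\theta-k$, the true values satisfy $\max J_0=\max J_1=k$.

Suppose two pairs $V$ and $V'$ satisfy these equations. Label them so that $m:=\max\{|V_0-V_0'|,|V_1-V_1'|\}=V_\theta-V'_\theta$ for some $\theta$. A maximizer $\tau$ of $J_\theta$ for the pair $V$ is positive, because $J_\theta(0)=0<k$. Using the same delay for $V'$ in \eqref{eq:J} gives $m\le e^{-r\tau}m$. Hence $m=0$.

An optimal strategy must have $\E_p[J_p(T)]=\max J_p$. By continuity, this says that the support of $T$ consists of maximizers. Conversely, under such a strategy the time between inspections is bounded away from zero, so iterating \eqref{eq:J} shows that it attains the value. \qed

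\subsection{Proof of Proposition~\ref{prop:bench}}

Under zero effort, \eqref{eq:J} gives
\begin{equation}\label{eq:never}
J_p(\infty)-J_p(\tau)=e^{-r\tau}\big(N(p_\tau)-\Phi(p_\tau)\big).
\end{equation}
For the pair $(0,N(1))$ we have $J_0(\infty)=J_1(\infty)=k$. By \eqref{eq:never}, these are maxima if and only if $\Phi\le N$ on $[0,1]$, that is, $k\ge k_2$. In that case $\infty$ maximizes every $J_p$. Proposition~\ref{prop:principal} gives the first claim.

As a supremum of affine nonincreasing functions of $k$, the value $w$ is continuous and nonincreasing in $k>0$. Thus $\Phi^0(\pd)=\pd w-k$ is continuous, strictly decreasing in $k$, and positive for small $k$. At $k_2$ it equals $\pd N(1)-k_2$. This is negative because $N(p)=O((p-\pd)^2)$ as $p\downarrow\pd$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following first-order conditions at the principal's true values. If a finite $t$ maximizes $J_\theta$, then $t>0$ and
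\begin{equation}\label{eq:foc}
\begin{gathered}
h(p_t)\le0,\qquad h(p_s)\ge0\ \text{ for some $s<t$ arbitrarily close to $t$},\\
\Phi(p_t)\ge N(p_t)\ge0 .
\end{gathered}
\end{equation}
The first inequality uses the right-continuity of effort along the path. The second line holds because never inspecting from $p_t$ yields at least $N(p_t)$. Right-continuity also gives $h(p_s)=0$ on any interval $[t,t')$ of maximizers.

Say that a pair $(V_0,V_1)$ satisfies \emph{condition (T)} if $\Delta>0$, the function $\bar\eta$ is strictly decreasing on $[\pd,1]$ with a zero $\xh\in(\pd,1)$, and $J_1(t_1)=k$ under zero effort, where $e^{-\lambda t_1}=\xh$.

\begin{lemma}\label{lem:end}
Let the true values have $\Delta>0$. Suppose that a finite $t$ maximizes $J_1$ and that effort on the path from $1$ is zero at all times in $(s,t)$, where $s<t$. Then $\bar\eta(p_t)=0$ and $p_t>\pd$. If $s=0$, condition (T) holds with $\xh=p_t$.
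\end{lemma}

\begin{proof}
By \eqref{eq:tent} and \eqref{eq:foc}, $\bar\eta(p_t)\le0\le\eta(p_t)\le\bar\eta(p_t)$. Hence $f(p_t)=r\Phi(p_t)+\lambda\Delta p_t>0$, so $p_t>\pd$. If $s=0$, then $J_1(t)=k>0$ forces $\bar\eta<0$ somewhere above $p_t$. The affine piece of $\bar\eta$ on $[\pd,1]$ is therefore strictly decreasing.
\end{proof}

Suppose that (T) holds and $\Phi(\pd)\ge0$. By \eqref{eq:tent}, $\bar\eta$ has a unique fixed point $x^*$ in $[\pd,\xh)$, and $x^*>\pd$ if $\Phi(\pd)>0$. Being affine, $\bar\eta$ equals $\ell$ on $[\pd,1]$. The next lemma uses these values of $x^*$ and $\xh$.

\begin{lemma}\label{lem:verify}
Let a pair $(V_0,V_1)$ satisfy (T).
\begin{enumerate}[(a)]
\item Suppose that $V_0=0$ and $\Phi(\xh)\ge N(\xh)$, and let $\xl=\min\{p:\Phi(p)\ge N(p)\}$. Then $V_1=w$, and the inspecting version of (i) is a robust equilibrium if $S\le b$. If $\Phi(\pd)\ge0$, then (ii) is a robust equilibrium whenever \eqref{eq:sigma} holds.
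\item Suppose that $\bar\eta(\xl)=1$ for some $\xl\in(0,\pd]$, and that $J_0(t_0)=k$ under full effort, where $1-e^{-\lambda t_0}=\xl$. Then (iii) is a robust equilibrium whenever \eqref{eq:sigma} holds and $D(0)\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The principal.} (a) Along a zero-effort path from $p\le\xh$, the gain $h=-\lambda\Delta\bar\eta$ is first negative and then positive, where either phase may be empty. So $J_p$ is maximal at $0$ or $\infty$. By \eqref{eq:never}, inspecting at once is optimal if $\Phi(p)\ge N(p)$, and never inspecting is optimal otherwise. Since $N$ is convex, the first case is $p\in[\xl,\xh]$, and $\xl>0$ because $\Phi(0)=-k$. Above $\xh$ we have $h>0$, so she waits until $\xh$. In particular, $\max J_1=J_1(t_1)=k$ and $\max J_0=J_0(\infty)=k$. By Proposition~\ref{prop:principal}, $V_1=w$ and her strategy in (i) is optimal. Profile (ii) changes effort only on $[x^*,\xh]$. There $h=0$, and paths do not leave this interval, so every delay is optimal and the same conclusion holds.

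(b) Here $\bar\eta(\pd)\ge1$, so $\Phi(\pd)>0$ and $\pd\le x_0<x^*$. Under the effort in (iii), $h$ is positive outside $[\xl,\xh]$, nonpositive on $[\xl,x_0]$, and zero on $[x_0,\xh]$. All paths move toward $x^*$. Thus her strategy selects maximizers of every $J_p$, and $\max J_0=\max J_1=k$.

\emph{The agent.} In (i), $D\le b$ everywhere. In (ii) and (iii), \eqref{eq:sigma} gives $S>b$, with $D=b$ where the rate is $\sigma^*$ and $D<b$ above $\xh$. In (ii), $D=0$ below $\xl$, and the reputations in $[\xl,x^*)$ are unreachable and inspected immediately. In (iii), $D\ge D(0)\ge b$ on $[0,x_0]$. So \eqref{eq:A} holds wherever it is required. All three effort strategies are admissible.
\end{proof}

\paragraph{Part (a).} Fix a robust equilibrium. On the path from $\theta\in\{0,1\}$, let $K\subseteq[0,\infty]$ be the support of $T$. By Proposition~\ref{prop:principal}, $K$ consists of maximizers of $J_\theta$, so $\min K>0$. A \emph{break} is a component $(s,t)$ of $(0,\max K)\setminus K$. The first break is $(0,\min K)$. In any break,
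\begin{equation}\label{eq:break}
D(p_{t'})=e^{-(r+\lambda)(t-t')}D(p_t)\qquad\text{for } s<t'<t,
\end{equation}
where the right side is zero if $t=\infty$. If $\eta(\theta)=\theta$, the path is constant. Then $J_\theta$ is proportional to $1-e^{-r\tau}$ and attains its positive maximum only at $\infty$, so the principal never inspects.

\medskip\noindent\emph{Step 1: blind distrust.} If $\eta(0)=0$, play stops at reputation $0$, so $V_0=0$ and $\Delta\ge N(1)>0$. Call this case \emph{breakdown}.

Otherwise, the path from $0$ rises, effort on it is positive, and $D\ge b$ throughout. By \eqref{eq:break}, every break $(s,t)$ is finite, with $D>b$ and full effort on $(s,t]$. Let $(0,t_0)$ be the first break. If $\Delta\le0$, then $h$ under full effort is nondecreasing in $p$. Since $h(p_{t_0})\le0$, this contradicts $J_0(t_0)=k$. So $\Delta>0$ here too, and $\bar\eta(1)<1$ because $r\Phi(1)<rV_1\le H$.

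By \eqref{eq:foc}, a break ends at a reputation where $\bar\eta=1$, with $\bar\eta\le1$ at points just below it. As $\bar\eta$ is affine on $[\pd,1]$ and $\bar\eta(1)<1$, this reputation is at most $\pd$. It is therefore the unique solution $\xl$ of $\bar\eta=1$ in $[0,\pd]$. Reputation rises strictly during each break, so there is only one break and $K$ is an interval.

If $K\ne\{t_0\}$, then $h=0$, that is, $\eta=\bar\eta$, just above $\xl$. For $\xl<\pd$ this is impossible, since $\bar\eta>1$ there. For $\xl=\pd$ it gives $\eta<1$ and hence $D\le b$ just after $t_0$, whereas $D(\xl)>b$. This jump requires a lottery at $\xl$. Thus $K=\{t_0\}$ and $S=D(\xl)>b$. Call this case \emph{recovery}.

\medskip\noindent\emph{Step 2: blind trust.} If $\eta(1)=1$, there is no inspection and $D(1)=0$, contradicting \eqref{eq:A}. So the path from $1$ falls, effort on it is below one, and $D\le b$ throughout. By \eqref{eq:break}, effort is zero in every break.

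If $K=\{\infty\}$, effort is zero on $(0,1]$, which excludes recovery. Then $\eta\equiv0$ and $w=N(1)$. By Proposition~\ref{prop:bench}, the version of (i) without inspections is a robust equilibrium, and it has the same outcome.

Otherwise, Lemma~\ref{lem:end} shows that (T) holds and that every finite break ends at $\xh$. Reputation falls strictly during each break, so only the first break is finite. Hence $K\setminus\{\infty\}$ is an interval with endpoints $t_1\le t_2\le\infty$.

\medskip\noindent\emph{Step 3: the inspection region.} Suppose that $t_2=t_1$. Without lotteries, the inspection at $\xh$ is immediate, so $S=D(\xh)\le b$. This excludes recovery, and the outcome is that of (i).

Suppose that $t_2>t_1$. At times in $(t_1,t_2)$ we have $\eta=\bar\eta$, $\Phi\ge0$, and $p_t<\xh$. Effort is positive at these times: by (T) if $p_t\ge\pd$, and by \eqref{eq:tent} if $p_t<\pd$. It is therefore interior, so $D=b$. By Proposition~\ref{prop:agent}(b), $S>b$ and the hazard rate is $\sigma^*$. An atom at $t_1$ would give $D(\xh)>b$, so there is none. If $t_2<\infty$, keeping $D=b$ up to $t_2$ requires an atom at $t_2$. An immediate inspection there would give $D=S>b$, so the atom would be a lottery. Hence $t_2=\infty$.

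If $\Phi(\pd)<0$, then $\bar\eta(p)-p$ is negative on all of $[\pd,1]$. Reputation would reach $\pd$ at a time in $K$, contradicting \eqref{eq:foc}. Thus $\Phi(\pd)\ge0$, and effort on $(x^*,\xh]$ is $\ell$. The outcome is that of (ii) under breakdown and that of (iii) under recovery.

In each case, Steps 1--3 and \eqref{eq:foc} supply the hypotheses of Lemma~\ref{lem:verify}. The listed profile agrees with the given one during the cycles that start at $0$ and $1$, so $S$ and $D(0)$ are unchanged. It is therefore a robust equilibrium.

\paragraph{Part (b).} If $k\ge k_2$, zero effort and no inspections form a robust equilibrium by Proposition~\ref{prop:bench}. Let $k<k_2$. Against zero effort we have $w>N(1)$, so $J_1$ has a finite maximizer. By Lemma~\ref{lem:end} and \eqref{eq:foc}, the pair $(0,w)$ satisfies the hypotheses of Lemma~\ref{lem:verify}(a).

Let the delay from reputation $1$ be $t_1$ plus an exponential time with rate $\sigma\in[0,\infty]$. Suppose the agent is approved until he fails an inspection and never afterwards. If he always shirks, he earns
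\begin{equation}\label{eq:shirk}
S(\sigma)=\frac ur\cdot\frac{1-\E[e^{-rT}]}{1-\E[e^{-(r+\lambda)T}]} .
\end{equation}
This is continuous on $[0,\infty]$, and $S(\infty)\le b$ if and only if $u\le\bar u$.

If $u\le\bar u$, shirking obeys \eqref{eq:A} against (i). By Proposition~\ref{prop:agent}(a), $S=S(\infty)\le b$, and (i) is a robust equilibrium.

If $u>\bar u$ and $k\le k_1$, then $\Phi^0(\pd)\ge0$. The function $\sigma S(\sigma)/(r+\lambda+\sigma)$ runs continuously from $0$ to $S(\infty)>b$, so it equals $b$ at some $\sigma^*\in(0,\infty)$. Against (ii) with this rate, shirking obeys \eqref{eq:A}, so $S=S(\sigma^*)$ and \eqref{eq:sigma} holds. Thus (ii) is a robust equilibrium.

\paragraph{Part (c).} Whenever (ii) or the inspecting version of (i) arose above, we had $\Phi=\Phi^0$ and $\Phi^0(\xh)\ge N(\xh)$. This is impossible for $k>k_2$. For $k<k_1$ we have $\Phi^0(\pd)>0$, so $\xl=k/w<\pd<x^*<\xh$. In (iii), $\xl\le\pd\le x_0<x^*<\xh$. Without inspections, the cutoffs are arbitrary. \qed

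\subsection{Proof of Theorem~\ref{thm:sharp}}

(a) Let $k_1\le k<k_2$. Never inspecting is not optimal against zero effort. Consider any other equilibrium of the form (i)--(iii) with $\xl\le\pd$. Put $m=\max\{V_0,V_1-w\}\ge0$, so that $\Phi-\Phi^0\le m$. The delay $t_1$ until $\xh$ is optimal in this equilibrium and is available against zero effort, so $V_1-w\le e^{-rt_1}m$. In (i) and (ii), $V_0=0$. In (iii), $V_0=e^{-rt_0}\Phi(\xl)\le e^{-rt_0}m$, because $\Phi^0(\xl)\le0$. Hence $m=0$. Since $\xl$ is inspected,
\[
0\le\Phi(\xl)\le\Phi^0(\xl)\le\Phi^0(\pd)\le0 .
\]
This forces $\xl=\pd$ and $k=k_1$, which proves the first claim. For $k>k_1$, Theorem~\ref{thm:main}(a) leaves only the inspecting version of (i). It requires $S(\infty)\le b$, that is, $u\le\bar u$.

(b) Fix $z\in(0,\pd]$ and $\Delta>0$. The requirement $\bar\eta(z)=1$ determines $\Phi$, and at effort $a$ it gives
\[
h(p)=f(p)+(r+\lambda)\Delta(z-p)-\lambda\Delta(1-a).
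\]
With $\xl=z$, the conditions $J_0(t_0)=k$ and (T) become $\Delta A(z)=k$ and $B(z,\Delta)=k$. Here $e^{-\lambda t^\dagger}=\pd$ and
\begin{align*}
A(z)&=(r+\lambda)\int_0^\infty e^{-rt}\big(z-1+e^{-\lambda t}\big)^+\de t,\\
B(z,\Delta)&=\int_0^{t^\dagger}e^{-rt}\Big(f(e^{-\lambda t})+(r+\lambda)\Delta(z-e^{-\lambda t})-\lambda\Delta\Big)^+\de t .
\end{align*}
Both functions are continuous. The first increases strictly from $A(0)=0$. The second is nondecreasing in $z$, strictly decreasing in $\Delta$ while positive, positive at $\Delta=0$, and zero for $\Delta\ge H/\lambda$. So $\Delta A(z)=B(z,\Delta)$ has a unique solution $\Delta(z)\in(0,H/\lambda)$, which is continuous in $z$.

The common value $\kappa(z)$ tends to zero with $z$. It is strictly increasing: when $z$ rises, $\Delta A$ rises if $\Delta(z)$ does not fall, and $B$ rises if it does. Put $k_0=\kappa(\pd)$. By Steps 1 and 2, a robust recovery equilibrium has $k=\kappa(\xl)$. Conversely, each $k\le k_0$ determines a cutoff $\xl$ and a pair of values satisfying the hypotheses of Lemma~\ref{lem:verify}(b).

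It remains to choose the rate. Against (iii) with rate $\sigma$, let the agent shirk after a pass and work after a failure. His two payoffs differ by
\[
\frac{u+c}{r}\left(\frac{\xl\,e^{-rt_0}}{1-e^{-rt_0}}+\frac{1-\E_1[e^{-(r+\lambda)T}]}{1-\E_1[e^{-rT}]}\right)^{-1}.
\]
This is continuous in $\sigma\in[0,\infty]$, and for large $u$ it exceeds $be^{(r+\lambda)t_0}$ at every $\sigma$. The intermediate value theorem then gives a solution of \eqref{eq:sigma} with $D(0)\ge b$. Proposition~\ref{prop:agent}(a) and Lemma~\ref{lem:verify}(b) complete the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lottery}}

\emph{Existence.} Only the case $k_1<k<k_2$, $u>\bar u$ remains. Take $\xl$ and $\xh$ from Lemma~\ref{lem:verify}(a) for the pair $(0,w)$. Now $\xl>\pd$, and $\bar\eta(p)<p$ on $[\xl,\xh]$. Let effort be $\bar\eta$ on $(\xl,\xh]$ and zero elsewhere. This is admissible, and reputation reaches $\xl$ in finite time. For $q\in[0,1)$, let the principal inspect at rate $(r+\lambda)q/(1-q)$ on $(\xl,\xh]$, with probability $q$ at $\xl$, and nowhere else.

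Her strategy is optimal. We have $h>0$ above $\xh$ and $h=0$ on $(\xl,\xh]$. From $\xl$ or below, never inspecting is optimal, and she is indifferent at $\xl$ because $\Phi(\xl)=N(\xl)$.

For the agent, $D=qS$ on $[\xl,\xh]$, and $D$ is smaller elsewhere. His payoff $\tilde S(q)$ from shirking is continuous in $q$ and tends to $S(\infty)>b$ as $q\to1$. Choose $q$ with $q\tilde S(q)=b$. By Proposition~\ref{prop:agent}(a), $S=\tilde S(q)$, and \eqref{eq:A} holds everywhere.

\emph{Classification.} The proof of Theorem~\ref{thm:main}(a) excluded lotteries only in Steps 1 and 3. A lottery in Step 1 requires $\xl=\pd$. Effort is then not identically zero, so (T) holds by Step 2, and $k=\kappa(\pd)=k_0$.

A lottery in Step 3 takes place at $x=p_{t_2}$ and is followed by an infinite break. Effort is then zero on $(0,x)$, so $V_0=0$, and $\Phi=\Phi^0$ by Lemma~\ref{lem:verify}(a). The principal's indifference gives $\Phi^0(x)=N(x)$, which requires $k\le k_2$. If $k\le k_1$, then $x\in(x^*,\xh]$, and $h<0$ along the zero-effort path from $x$ to $\pd$. Inspecting at $x$ is then strictly better than waiting to inspect at $\pd$. The latter is at least as good as never inspecting, because $\Phi^0(\pd)\ge0$. This contradicts her indifference, so $k\in(k_1,k_2]$. \qed

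\end{document}
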